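\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the large gap asymptotics\\ for the Pearcey determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fredholm determinant of the Pearcey kernel on $(-s,s)$ is the probability of a gap at a cusp in the spectrum of a large random matrix. Dai, Xu and Zhang obtained its asymptotics as $s\to+\infty$ from a $3\times3$ Riemann-Hilbert problem. We give a short, self-contained proof of their theorem, with the same error term and the same uniformity, by means of ordinary differential equations. The determinant is governed by a Hamiltonian system in four unknowns. Counting zeros shows that three of the unknowns are nonnegative, and an explicit Lyapunov function shows that these signs determine the asymptotics.
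\end{abstract}

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction and statement of the result}

Br\'ezin and Hikami \cite{BH1,BH2} discovered that a new local law for eigenvalues appears when a gap in the spectrum closes. They perturbed the Gaussian unitary ensemble by an external source with two opposite eigenvalues of equal multiplicity. At a critical strength of the source, the two components of the limiting spectrum touch. The eigenvalues near the point of contact are then described by the Pearcey kernel
\begin{equation}\label{eq:kernel}
K(x,y)=\frac{p(x)q''(y)-p'(x)q'(y)+p''(x)q(y)-\rho p(x)q(y)}{x-y},\qquad \rho\in\R,
\end{equation}
where
\begin{equation}\label{eq:pq}
p(x)=\frac1{2\pi}\int_{\R}e^{-V(\mu)+i\mu x}\ud\mu,\qquad
q(y)=\frac1{2\pi}\int_{\Sigma}e^{V(\nu)+i\nu y}\ud\nu,\qquad
V(\mu)=\frac{\mu^4}4+\frac{\rho\mu^2}2 .
\end{equation}
Here $\Sigma$ is the union of the rays $\arg\nu=\pi/4,5\pi/4$, directed towards the origin, and the rays $\arg\nu=3\pi/4,7\pi/4$, directed away from it. The same kernel arises for non-intersecting Brownian paths \cite{BK,TW06}, random skew plane partitions \cite{OR} and Wigner-type matrices \cite{EKS}.

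Write $K_{s,\rho}$ for the operator on $L^2(-s,s)$ with kernel \eqref{eq:kernel}, and put
\[
D(s)=D(s;\rho):=\det(I-K_{s,\rho}),\qquad F(s;\rho):=\ln D(s;\rho).
\]
Thus $D(s)$ is the probability that the Pearcey process has no point in $(-s,s)$. Our purpose is to give a new proof of the following theorem.

\begin{theorem}[Dai, Xu and Zhang \cite{DXZ}]\label{thm:main}
There is a constant $C$, independent of $s$ and $\rho$, such that
\begin{equation}\label{eq:main}
F(s;\rho)=-\frac{9s^{\frac83}}{2^{\frac{17}3}}+\frac{\rho s^2}4-\frac{\rho^2s^{\frac43}}{2^{\frac{10}3}}-\frac29\ln s+\frac{\rho^4}{216}+C+\Boh(s^{-\frac23}),\qquad s\to+\infty,
\end{equation}
uniformly for $\rho$ in compact subsets of $\R$.
\end{theorem}

The proof in \cite{DXZ} is a steepest descent analysis of a $3\times3$ Riemann-Hilbert problem. It involves a three-sheeted Riemann surface, a global parametrix, two Bessel parametrices and the first correction in a small norm problem. The related results for the thinned process \cite{CM,DXZ2} and for the hard edge Pearcey kernel \cite{YZ} also rest on Riemann-Hilbert analysis. The proof below uses none of this, and it needs no asymptotics of special functions. As in \cite{DXZ}, the constant $C$ is not evaluated.

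The work closest to ours in method is \cite{BH2}. Using the technique of Tracy and Widom \cite{TW94}, Br\'ezin and Hikami derived a Hamiltonian system for $F(s;0)$, and they found the leading term of \eqref{eq:main} formally by inserting a power law ansatz. The system for general $\rho$ is given in \cite{DXZ2}. The equations alone cannot justify the ansatz, since they also govern the thinned process, whose asymptotics are quite different \cite{DXZ2}. We show that the missing information is a sign condition.

We first reduce the system to four unknowns $u,v,\xi,\eta$, in terms of which both $\partial_sF$ and $\partial_\rho F$ are polynomials. We then prove that the solution has no singularity on $(0,\infty)$ and satisfies
\[
u\ge0,\qquad \eta\ge0,\qquad \xi>0 .
\]
Finally, a Lyapunov function shows that such a solution must follow an explicit, slowly moving equilibrium. This is modelled on the role of positivity for the Painlev\'e II equation in the work of Hastings and McLeod \cite{HM}. The idea of combining the derivatives in $s$ and $\rho$ is taken from \cite{DXZ}, and other borrowed ideas are credited where they are used. To our knowledge, the use of the sign condition and the Lyapunov function \eqref{eq:L} are new.

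Section \ref{sec:diff} contains the differential equations and the identities for $F$. The sign condition is proved in Section \ref{sec:aux} with the help of auxiliary kernels of finite rank. We analyze the solution for large $s$ in Section \ref{sec:asy} and deduce Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Differential identities for the Fredholm determinant}\label{sec:diff}

\subsection{Basic properties of the Pearcey kernel}

By \eqref{eq:pq}, the function $p$ is even, $q$ is odd, and $q'''(y)=-yq(y)+\rho q'(y)$. Moreover,
\begin{equation}\label{eq:origin}
p(0)>0,\qquad p''(0)<0,\qquad q'(0)=\pi^{-1/2}e^{-\rho^2/4}>0,
\end{equation}
where the last value is a Gaussian integral in the variable $\nu^2$. Both functions are entire and real on $\R$.

We may deform $\Sigma$ into the boundary $\Gamma$ of
\[
\Omega:=\bigl\{\nu:\ |\Im\nu|>\max(1,\sqrt3\,|\Re\nu|)\bigr\},
\]
oriented so that $\Omega$ lies on its right. The kernel has the well-known representation (cf.\ \cite{TW06})
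\begin{equation}\label{eq:double}
K(x,y)=\frac1{4\pi^2i}\int_\R\int_\Gamma\frac{e^{V(\nu)-V(\mu)+i\mu x+i\nu y}}{\mu+\nu}\ud\nu\ud\mu .
\end{equation}
Indeed, $\partial_\mu-\partial_\nu$ multiplies the integrand by $i(x-y)-(\mu+\nu)(\mu^2-\mu\nu+\nu^2+\rho)$, and the result integrates to zero. This is \eqref{eq:kernel}. We read off from \eqref{eq:double} that
\begin{equation}\label{eq:dK}
(\partial_x+\partial_y)K(x,y)=p(x)q(y),\qquad
\partial_\rho K(x,y)=\tfrac12\bigl(p'(x)q(y)-p(x)q'(y)\bigr).
\end{equation}

\subsection{A Hamiltonian system}

Let $s>0$ be small, so that $I-K_{s,\rho}$ is invertible, and write $\langle g,f\rangle=\int_{-s}^sgf$. For entire functions $f$ and $g$, define $\hat f$ and $\check g$ by
\begin{equation}\label{eq:hat}
\hat f(x)=f(x)+\int_{-s}^sK(x,y)\hat f(y)\ud y,\qquad
\check g(y)=g(y)+\int_{-s}^s\check g(x)K(x,y)\ud x .
\end{equation}
Let $R(x,y)$ be the resolvent kernel, so that $\hat f(x)=f(x)+\langle R(x,\cdot),f\rangle$ and $\check g(y)=g(y)+\langle g,R(\cdot,y)\rangle$. We denote $\hat f$ by $p_k$ when $f=p^{(k)}$, and $\check g$ by $q_k$ when $g=q^{(k)}$. Since $K(-x,-y)=K(x,y)$, we have
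\[
p_k(-x)=(-1)^kp_k(x),\qquad q_k(-y)=(-1)^{k+1}q_k(y),\qquad R(-x,-y)=R(x,y).
\]
Set
\begin{gather*}
P_k:=p_k(s),\qquad Q_k:=q_k(s),\qquad r:=2R(s,-s),\\
\alpha:=\langle q,p_1\rangle=\langle q_0,p'\rangle,\qquad \gamma:=\langle q',p_0\rangle=\langle q_1,p\rangle .
\end{gather*}
After rescaling $(-s,s)$ to $(-1,1)$, Fredholm's series show that $D$ is entire in $(s,\rho)$ and that each of these quantities is an entire function divided by $D$. The identities of this section therefore extend from small $s$ to all $s$ by analytic continuation. As $s\to0$, \eqref{eq:hat} gives
\begin{equation}\label{eq:small}
P_0\to p(0),\qquad P_1\sim p''(0)s,\qquad Q_0\sim q'(0)s,\qquad Q_1\to q'(0),\qquad Q_2=\Boh(s).
\end{equation}

Our four unknowns are
\begin{equation}\label{eq:unknowns}
u:=2P_0Q_0,\qquad v:=\rho+\alpha-\frac{Q_2}{Q_0},\qquad \xi:=\frac{Q_1}{Q_0},\qquad \eta:=-2P_1Q_0 .
\end{equation}

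\begin{proposition}\label{prop:system}
As functions of $s$, the quantities \eqref{eq:unknowns} satisfy
\begin{equation}\label{eq:system}
\begin{aligned}
u'&=\xi u-\eta, &\qquad \xi'&=u-v+\rho+\xi^2\Bigl(\frac{2\eta}s-1\Bigr),\\
v'&=s-\eta-\xi v, &\qquad \eta'&=-uv+2\xi\eta\Bigl(1-\frac\eta s\Bigr).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We begin with the standard resolvent identities; cf.\ \cite{IIKS,TW94}. Multiply the second equation in \eqref{eq:hat} by $y$, write $y=x-(x-y)$ under the integral, and use \eqref{eq:kernel}. This gives
\[
(yg)^{\vee}=y\check g+\langle\check g,p\rangle q_2-\langle\check g,p'\rangle q_1+\langle\check g,p''-\rho p\rangle q_0 .
\]
The choices $g=K(x,\cdot)$ and $g=q$ yield, respectively,
\begin{align}
(x-y)R(x,y)&=p_0(x)q_2(y)-p_1(x)q_1(y)+\bigl(p_2(x)-\rho p_0(x)\bigr)q_0(y),\label{eq:R}\\
q_3(y)&=-yq_0(y)+(\rho+\alpha)q_1(y),\label{eq:q3}
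\end{align}
where \eqref{eq:q3} uses parity and the differential equation for $q$. Taking $x=s$ and $y=\pm s$ in \eqref{eq:R}, we find
\begin{equation}\label{eq:constraint}
P_0Q_2-P_1Q_1+(P_2-\rho P_0)Q_0=0,\qquad sr=-2P_1Q_1 .
\end{equation}

Next we differentiate the first equation in \eqref{eq:hat} with respect to $s$ and to $x$. In the latter case we use \eqref{eq:dK} and integrate by parts. Solving the resulting integral equations gives
\begin{align}
\partial_s\hat f(x)&=R(x,s)\hat f(s)+R(x,-s)\hat f(-s),\label{eq:ds}\\
\partial_x\hat f(x)&=\widehat{f'}(x)+\langle q,\hat f\rangle p_0(x)-R(x,s)\hat f(s)+R(x,-s)\hat f(-s).\label{eq:dx}
\end{align}
The same formulas hold for $\check g$, with $p$ and $q$ interchanged and $R$ transposed. Adding them at $x=s$ and using \eqref{eq:q3}, we obtain
\begin{equation}\label{eq:BH}
\begin{gathered}
P_0'=P_1+rP_0,\qquad P_1'=P_2+\alpha P_0-rP_1,\\
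Q_0'=Q_1-rQ_0,\qquad Q_1'=Q_2+\gamma Q_0+rQ_1,\qquad Q_2'=-sQ_0+(\rho+\alpha)Q_1-rQ_2 .
\end{gathered}
\end{equation}
By \eqref{eq:ds}, the derivative of $\langle g,\hat f\rangle$ is $\check g(s)\hat f(s)+\check g(-s)\hat f(-s)$. Hence
\begin{equation}\label{eq:alphagamma}
\alpha'=2P_1Q_0=-\eta,\qquad \gamma'=2P_0Q_1=\xi u .
\end{equation}
Up to notation, \eqref{eq:BH} and \eqref{eq:alphagamma} are equations of \cite{BH2,DXZ2}.

It remains to change variables. We have $u'=2P_0Q_1+2P_1Q_0=\xi u-\eta=(\alpha+\gamma)'$. Since $u$, $\alpha$ and $\gamma$ vanish at $s=0$, it follows that $u=\alpha+\gamma$. Together with \eqref{eq:constraint}, this shows that
\begin{equation}\label{eq:relations}
r=\frac{\xi\eta}s,\qquad \frac{Q_2}{Q_0}+\gamma=u-v+\rho,\qquad 2Q_0(P_2+\alpha P_0)=uv-\xi\eta .
\end{equation}
On the other hand, \eqref{eq:BH} and \eqref{eq:alphagamma} give
\begin{gather*}
v'=-\eta+s-(\rho+\alpha)\xi+\xi\frac{Q_2}{Q_0},\qquad
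\xi'=\frac{Q_2}{Q_0}+\gamma+2r\xi-\xi^2,\\
\eta'=-2Q_0(P_2+\alpha P_0)+(\xi-2r)\eta .
\end{gather*}
By \eqref{eq:unknowns} and \eqref{eq:relations}, these are the remaining three equations.
\end{proof}

\subsection{Differential identities for $F$}

Define
\begin{align}
H&:=(s-\eta)u+\eta(v-\rho)-\xi uv+\xi^2\eta\Bigl(1-\frac\eta s\Bigr),\label{eq:H}\\
G&:=s(\xi u+\eta)-uv(u-v+\rho)-\xi\eta(u+v).\label{eq:G}
\end{align}
The system \eqref{eq:system} is Hamiltonian, since it reads $(u',v',\xi',\eta')=(-H_v,H_u,-H_\eta,H_\xi)$.

\begin{proposition}\label{prop:identities}
We have $\partial_sF=-H$ and $\partial_\rho F=\frac12G$.
\end{proposition}

\begin{proof}
As usual, $\partial_sF=-R(s,s)-R(-s,-s)=-2R(s,s)$. Differentiate \eqref{eq:R} with respect to $y$ at $x=y=s$, and insert the transposed form of \eqref{eq:dx},
\[
\partial_yq_k(s)=Q_{k+1}+\langle q_k,p\rangle Q_0-R(s,s)q_k(s)+\tfrac r2\,q_k(-s).
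\]
By \eqref{eq:R} at $y=s$ and $y=-s$, the last two terms contribute $0$ and $sr^2/2$, respectively. Thus, by \eqref{eq:q3},
\[
-2R(s,s)=-2sP_0Q_0+2Q_1(P_2+\alpha P_0)-2P_1(Q_2+\gamma Q_0)+sr^2,
\]
and this equals $-H$ by \eqref{eq:relations}.

For the second identity, \eqref{eq:dK} gives, as in \cite{DXZ},
\[
\partial_\rho F=-\mathrm{tr}\bigl((I-K_{s,\rho})^{-1}\partial_\rho K_{s,\rho}\bigr)=\tfrac12(\gamma-\alpha).
\]
With the abbreviations $\theta=s-\eta$ and $d=u-v+\rho$, the partial derivatives of $G$ are
\begin{equation}\label{eq:gradG}
G_u=\theta\xi-v(u+d),\quad G_v=u(v-d)-\xi\eta,\quad G_\xi=\theta u-\eta v,\quad G_\eta=s-\xi(u+v).
\end{equation}
Substituting \eqref{eq:system}, we find
\[
G_uu'+G_vv'=\xi^2(\theta u+\eta v)-2\xi\eta\theta-d\,G_\xi+uv\,G_\eta=-(G_\xi\xi'+G_\eta\eta').
\]
So only the explicit dependence on $s$ contributes to the derivative of $G$, and $G'=\xi u+\eta=(\gamma-\alpha)'$ by \eqref{eq:alphagamma}. As $s\to0$, \eqref{eq:small} gives $u=\Boh(s)$, $v=\Boh(1)$, $\xi=\Boh(s^{-1})$ and $\eta=\Boh(s^2)$, whence $G\to0$. Therefore $G=\gamma-\alpha$.
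\end{proof}

\section{Auxiliary kernels and positivity}\label{sec:aux}

This section proves the following proposition. The parameter $\rho\in\R$ is fixed throughout.

\begin{proposition}\label{prop:positive}
We have $D(s)>0$ for all $s>0$. The functions $u,v,\xi,\eta$ are real analytic in $(s,\rho)\in(0,\infty)\times\R$ and satisfy $u\ge0$, $\eta\ge0$ and $\xi>0$.
\end{proposition}

\subsection{Approximation by kernels of finite rank}

We use a form of the kernel of the external source model \cite{BH1,BH2}, and pass to the limit as in \cite[Section III]{TW06}. Let $n$ be large and put $a=(2n)^{1/4}$. For $k\ge0$, set
\begin{gather*}
w_k(\mu):=e^{-(a^2+\rho)\mu^2/2}\Bigl(1+\frac{\mu^2}{a^2}\Bigr)^k,\\
\varphi_k(x):=\frac1{2\pi}\int_\R w_k(\mu)e^{i\mu x}\ud\mu,\qquad
\psi_k(y):=\frac1{2\pi}\int_\Gamma\frac{e^{i\nu y}}{w_{k+1}(\nu)}\ud\nu .
\end{gather*}
The function $\varphi_k$ is the Gaussian $\varphi_0$ times an even polynomial of exact degree $2k$. The integrand of $\psi_k$ decays in $\Omega$, so $\Gamma$ may be replaced by the clockwise circle $|\nu|=2a$. Taking residues at $\pm ia$, we see that
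\begin{equation}\label{eq:psi}
\psi_k(y)=A_k(y)e^{ay}-A_k(-y)e^{-ay}
\end{equation}
for a real polynomial $A_k$ of exact degree $k$. Fourier inversion gives
\begin{equation}\label{eq:biorth}
-\int_\R\varphi_j'\psi_k=\int_\R\varphi_j\psi_k'=\frac1{2\pi}\oint i\nu\Bigl(1+\frac{\nu^2}{a^2}\Bigr)^{j-k-1}\ud\nu=a^2\delta_{jk}.
\end{equation}
Now define
\begin{equation}\label{eq:Kn}
\begin{split}
K_n(x,y)&:=\frac1{4\pi^2i}\int_\R\int_\Gamma\frac{w_n(\mu)}{w_n(\nu)}\,\frac{e^{i\mu x+i\nu y}}{\mu+\nu}\ud\nu\ud\mu\\
&\phantom{:}=\frac1{a^2}\sum_{k=0}^{n-1}\bigl(\varphi_k(x)\psi_k'(y)-\varphi_k'(x)\psi_k(y)\bigr).
\end{split}
\end{equation}
To obtain the second line, sum the identities
\[
\frac{w_{k+1}(\mu)}{w_{k+1}(\nu)}-\frac{w_k(\mu)}{w_k(\nu)}=\frac{\mu^2-\nu^2}{a^2}\,\frac{w_k(\mu)}{w_{k+1}(\nu)},\qquad 0\le k<n,
\]
and note that the term $w_0(\mu)/w_0(\nu)$ contributes nothing, by Cauchy's theorem in $\Omega$.

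\begin{lemma}\label{lem:limit}
As $n\to\infty$, we have $K_n\to K$, $\varphi_n\to p$, $\varphi_n'\to p'$, $\psi_n\to q$ and $\psi_n'\to q'$, uniformly on compact sets.
\end{lemma}

\begin{proof}
With $\ell(\zeta)=\zeta-\ln(1+\zeta)$, we have $-\ln w_n(\mu)=\rho\mu^2/2+n\ell(\mu^2/a^2)\to V(\mu)$, locally uniformly in the complex plane. For $m\ge0$,
\[
-2\,\Re\ell(me^{\pm2\pi i/3})=\int_0^m\frac{\zeta+\zeta^2}{1-\zeta+\zeta^2}\ud\zeta\ge\int_0^m\frac{\zeta\ud\zeta}{1+\zeta}=\ell(m)\ge\frac{m^2}{2(1+m)} .
\]
Hence $|w_n(\mu)|$ on $\R$ and $1/|w_n(\mu)|$ on the four rays of $\Gamma$ are at most
\[
\exp\Bigl(\frac{|\rho||\mu|^2}2-\frac{|\mu|^4}{8(1+|\mu|^2/a^2)}\Bigr).
\]
This bound decreases with $a$ and has Gaussian decay once $a^2>4|\rho|$. Also $|1+\nu^2/a^2|\ge\sqrt3/2$ on the rays. The lemma follows by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:positive}}

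We apply the classical zero counting for Chebyshev systems, which is familiar from the theory of multiple orthogonal polynomials \cite{Kui}. By \eqref{eq:Kn}, the operator $K_n$ on $L^2(-s,s)$ is the direct sum of an even and an odd part. Each part acts on $L^2(0,s)$ with a kernel $\sum_{k<n}f_k(x)g_k(y)$, where
\[
(f_k,g_k)=(\varphi_k,\,2a^{-2}\psi_k')\qquad\text{and}\qquad (f_k,g_k)=(-\varphi_k',\,2a^{-2}\psi_k),
\]
respectively. In both cases $\int_0^\infty f_jg_k=\delta_{jk}$ by \eqref{eq:biorth}, and the following holds.
\begin{itemize}
\item[(T)] A nontrivial real linear combination of $f_0,\dots,f_m$, or of $g_0,\dots,g_m$, has at most $m$ zeros in $(0,\infty)$.
\end{itemize}
Indeed, such a combination is even or odd, and it has at most $2m+1$ real zeros. For the $f_k$ this is a count of degrees, and for the $g_k$ it follows from \eqref{eq:psi} and Rolle's theorem. By (T), the determinants $\det(f_j(x_i))_{i,j=0}^m$ and $\det(g_j(x_i))_{i,j=0}^m$ do not vanish on the connected set $0<x_0<\dots<x_m$, so each has a constant sign there.

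\medskip\noindent\emph{The determinant.}
By Andr\'eief's identity, the Fredholm determinant of either part is
\[
\det\Bigl(\delta_{jk}-\int_0^sf_jg_k\Bigr)=\det\Bigl(\int_s^\infty f_jg_k\Bigr)
=\int_{s<x_0<\dots<x_{n-1}}\det(f_j(x_i))\det(g_j(x_i))\ud x ,
\]
with all indices running from $0$ to $n-1$. The integrand has a constant sign, and the integral equals $1$ at $s=0$. So this determinant is positive and decreasing in $s$. By Lemma \ref{lem:limit}, $D$ is nonnegative and nonincreasing on $[0,\infty)$. If it had a zero there, it would vanish on a half-line. This is impossible because $D$ is entire and $D(0)=1$.

\medskip\noindent\emph{The signs.}
Let $\Phi=f_n+\sum_{k<n}f_k\int_0^sg_k\Phi$, that is, $\Phi=(I-K_n)^{-1}f_n$. Integrating against $g_j$ over $(0,\infty)$ gives
\begin{equation}\label{eq:orth}
\int_s^\infty g_j\Phi=0,\qquad 0\le j<n.
\end{equation}
Suppose that $\Phi$ changed sign in $(s,\infty)$ exactly at $x_1,\dots,x_m$, with $m<n$. As a function of $x_0$, $\det(g_j(x_i))_{i,j=0}^m$ is a combination of $g_0,\dots,g_m$ with the same sign changes, and this contradicts \eqref{eq:orth}. So $\Phi$ has $n$ zeros in $(s,\infty)$, and (T) shows that $\Phi(s)\ne0$. By continuity, the sign of $\Phi(s)$ is the same for all $s>0$.

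Since $D(s)\neq0$, Lemma \ref{lem:limit} shows that $\Phi(s)$ tends to $P_0$ in the even case and to $-P_1$ in the odd case. Hence $P_0$ and $P_1$ do not change sign on $(0,\infty)$. The same argument with $f_k$ and $g_k$ interchanged, applied to $a^2g_n/2$, shows that $Q_1$ and $Q_0$ do not change sign. In view of \eqref{eq:origin} and \eqref{eq:small},
\[
P_0\ge0,\qquad P_1\le0,\qquad Q_0\ge0,\qquad Q_1\ge0 .
\]
Now $Q_0'\ge-rQ_0$ by \eqref{eq:BH}, and $Q_0>0$ for small $s$, so $Q_0>0$ on $(0,\infty)$. Thus $u,v,\xi,\eta$ are real analytic, and $u,\eta,\xi\ge0$. Finally, a zero of $\xi$ would be a minimum, whereas \eqref{eq:system} gives $\xi''=u'-v'=-s<0$ at such a point. Hence $\xi>0$. \qed

\section{Asymptotic analysis of the Hamiltonian system}\label{sec:asy}

This section uses only the system \eqref{eq:system} and Proposition \ref{prop:positive}. From now on $\rho$ ranges over a fixed compact interval containing $0$. All estimates are uniform in $\rho$, and $c$, $M$, $t_0$ denote positive constants which may change from line to line.

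\subsection{An upper bound for $u$}

We start with a barrier argument of Keller--Osserman type \cite{Keller,Osserman}.

\begin{proposition}\label{prop:u}
We have $u=\Boh(s^{\frac23})$ as $s\to+\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:system} and the inequality of arithmetic and geometric means for three terms,
\[
u''=u^2+\rho u+\frac{2u\xi^2\eta}s+\frac{2\xi\eta^2}s-3\xi\eta\ \ge\ u^2+\rho u-\frac{s^2}{4u}
\]
wherever $u>0$. So there is $M\ge48$ such that $u''\ge u^2/2$ whenever $s\ge1$ and $u\ge Ms^{2/3}$.

Let $s_0\ge2$. On $(s_0-1,s_0+1)$ the function $\phi(s)=(1-(s-s_0)^2)^{-2}$ satisfies $\phi\ge1$ and $\phi''\le24\phi^2$, and $u/\phi$ attains its maximum $\lambda$ at an interior point. If $\lambda>M(s_0+1)^{2/3}$, then at that point $u=\lambda\phi\ge\lambda$ and
\[
\frac{u^2}2\le u''\le\lambda\phi''\le\frac{24u^2}\lambda<\frac{u^2}2,
\]
which is absurd. Hence $u(s_0)\le\lambda\le M(s_0+1)^{2/3}$.
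\end{proof}

\subsection{Rescaling}

Put
\begin{equation}\label{eq:scales}
\beta:=\Bigl(\frac s2\Bigr)^{\frac13},\qquad t:=\frac32\beta^4,\qquad \eps:=\frac1{4t}=\frac1{6\beta^4},\qquad \delta:=\frac\rho{\beta^2}=\Boh(t^{-\frac12}),
\end{equation}
and let a dot denote the derivative with respect to $t$. Then $\mathrm{d}t/\mathrm{d}s=\beta$ and $\dot\beta=\eps\beta$. We introduce new unknowns $X=(x,y,b,z)$ by
\begin{equation}\label{eq:X}
u-v+\rho=\beta^2x,\qquad u+v=\beta^2(2+y),\qquad \xi=\beta(1+b),\qquad \eta=\beta^3(1+z),
\end{equation}
and we abbreviate $B:=1+b$. The system \eqref{eq:system} becomes
\begin{equation}\label{eq:scaled}
\begin{aligned}
\dot x&=2b+By-2\eps x,\\
\dot y&=B(x-\delta)-2z-2\eps(2+y),\\
\dot b&=x+B^2z-\eps B,\\
\dot z&=b-y+\tfrac14\bigl((x-\delta)^2-y^2\bigr)-Bz^2-3\eps(1+z).
\end{aligned}
\end{equation}
Since $2u=\beta^2(2+x+y-\delta)$, Propositions \ref{prop:positive} and \ref{prop:u} tell us that $X$ exists for all $t>0$ and that
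\begin{equation}\label{eq:apriori}
B>0,\qquad z\ge-1,\qquad x+y=\Boh(1)\quad\text{as }t\to+\infty.
\end{equation}

\subsection{A Lyapunov function}

The following elementary lemma will be used twice.

\begin{lemma}\label{lem:ineq}
Let $k>0$. Suppose that $L\in C^1[t_0,\infty)$ is bounded above, that $E$ is continuous, and that
\begin{equation}\label{eq:ineq}
|L|\le4E,\qquad \dot L\ge\tfrac18E-Mt^{-k}.
\end{equation}
Then $\int_{t-1}^tE=\Boh(t^{-k})$, with a constant depending only on $k$, $M$, $t_0$ and a bound for $|L(t_0)|$.
\end{lemma}

\begin{proof}
For both choices of sign we have $\dot L\ge\pm L/32-Mt^{-k}$. Integrating with the upper sign over $[t,\infty)$, and using that $L$ is bounded above, we get $L(t)\le32Mt^{-k}$. Integrating with the lower sign over $[t_0,t]$ gives
\[
L(t)\ge e^{-(t-t_0)/32}L(t_0)-M\int_{t_0}^te^{-(t-\tau)/32}\tau^{-k}\ud\tau .
\]
Hence $L=\Boh(t^{-k})$. Now integrate the second inequality in \eqref{eq:ineq} over $[t-1,t]$.
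\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:rough}
We have $X=\Boh(t^{-\frac12})$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:ineq}, with $k=1$, for
\begin{align}
L&:=x\Bigl(y+\frac bB\Bigr)+2bz,\label{eq:L}\\
E&:=\Bigl(B+\frac1{B^2}\Bigr)x^2+(1+B)y^2+\Bigl(1+\frac1B\Bigr)b^2+Bz^2 .\notag
\end{align}
Note that $B+B^{-2}\ge\max(1,B^{-1})$ and that
\begin{equation}\label{eq:sqrtE}
|x|,\quad |x|/B,\quad |y|,\quad |b|,\quad |b|/\sqrt B,\quad \sqrt B\,|z|\qquad\text{are all at most }\sqrt E .
\end{equation}
In particular $|bz|\le E$ and $|L|\le4E$.

The gradient of $L$ with respect to $(x,y,b,z)$ is $(y+b/B,\ x,\ x/B^2+2z,\ 2b)$. Hence \eqref{eq:scaled} gives $\dot L=S+T$, where
\begin{align}
S&=\Bigl(\frac{3B-1}2+\frac1{B^2}\Bigr)x^2+xz+2Bz^2+\frac{1+B}2\,y^2+by+2\Bigl(1+\frac1B\Bigr)b^2,\label{eq:S}\\
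T&=-\delta(1+2b)x+\frac{\delta^2b}2-\eps\Bigl(4xy+6x-\frac xB+2Bz+6b+6bz\Bigr).\notag
\end{align}
The inequalities $|xz|\le Bz^2+x^2/(4B)$ and $|by|\le b^2+y^2/4$ show that $S\ge E/4$. By \eqref{eq:sqrtE} and $\sqrt B\le1+|b|$, we have $|T|\le Mt^{-1/2}(E+\sqrt E)$. Therefore
\begin{equation}\label{eq:Ldot}
\dot L\ge\tfrac18E-Mt^{-1},\qquad t\ge t_0 .
\end{equation}

To see that $L$ is bounded above, we estimate its three terms using \eqref{eq:apriori}. First,
\[
xy\le\tfrac14(x+y)^2\le M,\qquad \frac{xb}B=x-\frac xB\le2\sqrt E .
\]
If $b\le0$, then $bz\le-b<1$. If $b>0$, then $bz\le\sqrt b\,\sqrt B\,|z|\le E^{3/4}$. Thus $L\le M(1+E^{3/4})$. By \eqref{eq:Ldot}, it follows that $\dot L\ge cL^{4/3}$ whenever $L$ exceeds a certain constant. If that happened at some $t\ge t_0$, then $L$ would blow up in finite time. Since $L$ is finite for all $t$, it is bounded above.

As $L(t_0)$ is continuous in $\rho$, Lemma \ref{lem:ineq} applies uniformly. So every interval $[t-1,t]$ with $t$ large contains a point where $E=\Boh(t^{-1})$. At that point $B$ is close to $1$, and hence $X=\Boh(t^{-1/2})$. By \eqref{eq:scaled}, we have $|\dot X|\le M(|X|+t^{-1/2})$ as long as $|X|\le1$. Gronwall's inequality therefore carries the estimate to the endpoint $t$.
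\end{proof}

\subsection{Refined asymptotics}

\begin{proposition}\label{prop:refined}
As $t\to+\infty$, we have
\[
X=X_0+\eps X_1+\Boh(t^{-\frac32}),\qquad\text{where}\quad X_0:=\tfrac\delta3\,(1,0,0,-1),\quad X_1:=(2,-2,1,-1).
\]
\end{proposition}

\begin{proof}
If we set $\eps=0$, the right-hand side of \eqref{eq:scaled} vanishes at $X_0$ for every $\delta$. Its linearization at $X=0$, $\delta=\eps=0$ is the map
\[
\mathsf AX=(2b+y,\ x-2z,\ x+z,\ b-y).
\]
The terms containing $\eps$ are $-\eps(0,4,1,3)+\Boh(\eps|X|)$, and $\mathsf AX_1=(0,4,1,3)$. Since $\dot\delta$ and $\dot\eps$ are $\Boh(t^{-3/2})$, the function $X_0+\eps X_1$ satisfies \eqref{eq:scaled} up to an error $\Boh(t^{-3/2})$. By Proposition \ref{prop:rough} and the mean value theorem, the difference $\widetilde X=(\tilde x,\tilde y,\tilde b,\tilde z):=X-X_0-\eps X_1$ is bounded and satisfies
\begin{equation}\label{eq:difference}
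\frac{\mathrm d\widetilde X}{\mathrm dt}=\mathsf A\widetilde X+\Boh\bigl(t^{-\frac12}|\widetilde X|\bigr)+\Boh(t^{-\frac32}).
\end{equation}

We now use the quadratic part of \eqref{eq:L}, namely $\widetilde L:=\tilde x(\tilde y+\tilde b)+2\tilde b\tilde z$. The term $\mathsf A\widetilde X$ contributes
\[
2\tilde x^2+\tilde x\tilde z+2\tilde z^2+\tilde y^2+\tilde b\tilde y+4\tilde b^2\ge\tfrac12|\widetilde X|^2
\]
to its derivative. So for large $t$ the functions $\widetilde L$ and $|\widetilde X|^2$ satisfy the hypotheses of Lemma \ref{lem:ineq} with $k=3$. Hence $\widetilde X=\Boh(t^{-3/2})$ at some point of $[t-1,t]$. By \eqref{eq:difference} and Gronwall's inequality, the same holds at $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first take $\rho=0$. In the variables \eqref{eq:X}, the Hamiltonian \eqref{eq:H} is then
\[
H=\beta^5\Bigl(\frac32+\frac{b^2}2-by-xz+\frac B4(x^2-y^2)-\frac{B^2z^2}2\Bigr).
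\]
By Proposition \ref{prop:refined}, $(x,y,b,z)=\eps(2,-2,1,-1)+\Boh(t^{-3/2})$. So the expression in brackets equals $\frac32+4\eps^2+\Boh(t^{-5/2})$. Proposition \ref{prop:identities} and \eqref{eq:scales} now give
\[
\partial_sF(s;0)=-\frac{3s^{\frac53}}{2^{\frac83}}-\frac2{9s}+\Boh(s^{-\frac53}).
\]
The error term is integrable at infinity. Hence there is a constant $C$ such that
\begin{equation}\label{eq:F0}
F(s;0)=-\frac{9s^{\frac83}}{2^{\frac{17}3}}-\frac29\ln s+C+\Boh(s^{-\frac23}).
\end{equation}

For general $\rho$, the point $X_0$ corresponds to
\[
u=\beta^2-\frac\rho3,\qquad v=\beta^2+\frac\rho3,\qquad \xi=\beta,\qquad \eta=\beta u .
\]
At this point $\theta=\beta v$ and $u+d=v-d=\beta^2$, so all four derivatives \eqref{eq:gradG} vanish. The value of $G$ there is $2\beta^6-\rho\beta^4+\rho^3/27$. Now $\beta^{-6}G$ is a polynomial in $X$ and $\delta$, and $X-X_0=\Boh(\beta^{-4})$ by Proposition \ref{prop:refined}. By Taylor's formula, $G$ differs from its value at $X_0$ by $\Boh(\beta^6\beta^{-8})=\Boh(s^{-2/3})$. Proposition \ref{prop:identities} thus gives
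\[
\partial_\rho F(s;\rho)=\frac{s^2}4-\frac{\rho s^{\frac43}}{2^{\frac73}}+\frac{\rho^3}{54}+\Boh(s^{-\frac23}),
\]
uniformly for $\rho$ in compact intervals. Integrating from $0$ to $\rho$ and adding \eqref{eq:F0}, we obtain \eqref{eq:main}. \qed

\end{document}
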